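\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathscr T(M)}
\newcommand{\TZ}{\mathscr T^{\Z}(M)}
\newcommand{\D}{\mathrm{Diff}^0(M)}
\newcommand{\DZ}{\mathrm{Diff}^{\Z}(M)}
\newcommand{\I}{\mathcal I(M)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\numberwithin{equation}{section}

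\title{Exceptional points of the Teichm\"uller stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the three parts of Meersseman's conjecture on exceptional points, the points at which the Teichm\"uller stack differs from the Kuranishi stack. An exceptional K\"ahler manifold must be ruled. Exceptional projective manifolds nevertheless exist in every dimension at least two, and they do not always form a closed set. Outside the K\"ahler setting, we construct a connected component of a Teichm\"uller stack all of whose points are exceptional.
\end{abstract}

\maketitle

\section{Introduction.}

The small deformations of a compact complex manifold $X_0=(M,J_0)$ are parametrized by its Kuranishi space $K_0$. To pass from $K_0$ to the Teichm\"uller stack $\T$ of \cite{MStacks}, one has to know which fibers of the Kuranishi family are biholomorphic through a map isotopic to the identity. Some of these maps come from the group $\Aut^1(X_0)$ of automorphisms of $X_0$ isotopic to the identity, and they define the Kuranishi stack. In \cite{MGeo}, Meersseman calls $X_0$ \emph{exceptional} if there are others, however small $K_0$ is. Using maps that act trivially on $H^*(M,\Z)$, one gets in the same way the stack $\TZ$ and its \emph{$\Z$-exceptional} points.

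The main theorem of \cite{MGeo} on these points, Theorem 10.1, says that among K\"ahler structures their closure is a strict analytic substack. That paper also builds non-K\"ahler $\Z$-exceptional points, but it has no example of an exceptional point. Its main conjecture, Conjecture 6.2, has three parts.
\begin{enumerate}[I.]
\item No K\"ahler manifold is exceptional or $\Z$-exceptional.
\item Non-K\"ahler points of both kinds exist, and can be dense in a connected component.
\item All such points are of the types called vanishing or wandering, which reflect a lack of compactness of cycle spaces.
\end{enumerate}
We decide all three. In the K\"ahler setting, the picture is as follows.
\begin{enumerate}[---]
\item Part I holds for every manifold that is not ruled, in particular in non-negative Kodaira dimension (Theorem \ref{thmnonruled}).
\item Parts I and III are false in every dimension $n\geq2$. A blow-up of $\PP^1\times\PP^1$ at eleven points is a counterexample (Theorem \ref{thmsurface}).
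\item The set of exceptional points need not be closed (Theorem \ref{thmnotclosed}). This answers a question from the introduction of \cite{MGeo}.
\end{enumerate}
In the general case, we obtain more than what was conjectured (Theorem \ref{thmcomponent}).
\begin{enumerate}[---]
\item In complex dimension four, there is a connected component of $\T$ in which \emph{every} point is exceptional and $\Z$-exceptional. So part II is true for both stacks.
\item On a dense subset of this component, $\Aut^1$ has infinitely many connected components. Manifolds with this property were asked for in \cite{MAut}, see also \cite[\S8.4]{MGeo}.
\end{enumerate}

The subject goes back to Catanese's question of when the Kuranishi and Teichm\"uller spaces are locally homeomorphic. Positive answers are known for K\"ahler manifolds with trivial canonical bundle and for classes of surfaces of general type \cite{CatGuide}. Nilmanifolds are studied in \cite{Wehler}, and points of the stack with reductive automorphism group in \cite{Doan}. For K\"ahler manifolds with trivial $\Aut^1$, our results give a positive answer in the non-ruled case and a negative one in general.

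Several of our tools are borrowed. Theorem \ref{thmnonruled} adapts the separation argument of Matsusaka--Mumford \cite{MM} and Fujiki \cite{Fuj81,Fuj84} for polarized families, whose consequences were recently applied to pointwise isomorphic families in \cite{Li}. Here triviality in cohomology replaces the polarization. Rational surfaces with finite non-trivial $\Aut^1$ were found by Catanese and Liu \cite{CL}, and the use of a family to produce isotopies appears there and in \cite{MAut}. We combine it with a fact familiar in invariant theory, for instance from binary cubics: a point with trivial stabilizer can be a limit of points with non-trivial finite stabilizer. Finally, part II requires control of all deformations in the large of a non-K\"ahler manifold. For this we start from Catanese's method of taking limits of Albanese maps \cite{CatLarge}.

Definitions are recalled in \S\ref{secbasic}. We treat non-ruled manifolds in \S\ref{seckahler} and the projective examples in \S\ref{secexamples}. In \S\ref{sechopf} we introduce certain bundles of Hopf surfaces and show that they fill connected components of $\T$. We prove that they are exceptional in \S\ref{seccomponent}, and collect the results in \S\ref{seccarto}.

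\section{The Teichm\"uller and Kuranishi stacks: basic facts}
\label{secbasic}

We follow \cite[\S\S2--6]{MGeo}. Let $M$ be a connected compact oriented manifold and let $\I$ be its space of complex structures. We write $X_J=(M,J)$ and $J\cdot f=df^{-1}\circ J\circ df$, so that $f$ is a biholomorphism from $X_{J\cdot f}$ to $X_J$. Let $\D\subset\DZ$ be the groups of diffeomorphisms that are isotopic to the identity, resp.\ trivial on $H^*(M,\Z)$. Their intersections with $\Aut(X_0)$ are $\Aut^1(X_0)$ and $\Aut^\Z(X_0)$. The identity component of $\Aut(X_0)$ is $\Aut^0(X_0)$.

By Kuranishi's Theorem, there is an isomorphism
\begin{equation}\label{kur}
(\xi,J)\in W\times K_0\longmapsto J\cdot e(\xi)\in V
\end{equation}
onto a neighborhood $V$ of $J_0$ in $\I$. Here $W$ is a small neighborhood of $0$ in a complement to the holomorphic vector fields among all vector fields, and $e$ is the exponential map of a metric. The restriction of $\T$ to $V$ is presented by the groupoid
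\[
\mathcal T_V=\{(J,F)\in K_0\times\D\mid J\cdot F\in K_0\},
\]
whose elements we call \emph{arrows}. The set
\[
\mathcal D_1=\{g\circ e(\xi)\mid g\in\Aut^1(X_0),\ \xi\in W\}
\]
is a neighborhood of $\Aut^1(X_0)$ in $\D$. The Kuranishi stack is presented by the subgroupoid $\mathcal A_1\subset\mathcal T_V$ generated by the arrows $(J,F)$ with $F$ and $F^{-1}$ in $\mathcal D_1$. Using $\DZ$ and $\Aut^\Z(X_0)$, one defines likewise $\mathcal D_\Z$ and $\mathcal A_\Z\subset\mathcal T^\Z_V$.

\begin{definition}[{\cite[Definition 6.1]{MGeo}}]
The point $X_0$ is \emph{exceptional}, resp.\ \emph{$\Z$-exceptional}, if $\mathcal A_1\neq\mathcal T_V$, resp.\ $\mathcal A_\Z\neq\mathcal T^\Z_V$, for all sufficiently small $W$ and $K_0$.
\end{definition}

We have made explicit the standing convention of \cite[\S5]{MGeo} that $V$ is small. Whenever we prove that a point is not exceptional, we obtain equality for arbitrarily small $V$.

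\begin{lemma}\label{criterion}
\begin{enumerate}[\rm i)]
\item If $\Aut^1(X_0)$, resp.\ $\Aut^\Z(X_0)$, is trivial, then $\mathcal A_1$, resp.\ $\mathcal A_\Z$, contains only identity arrows.
\item If $\Aut^\Z(X_0)$ is trivial and $J_0$ is a limit of structures with non-trivial $\Aut^1$, then $X_0$ is exceptional and $\Z$-exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ and $J\cdot e(\xi)$ both lie in $K_0$, then $\xi=0$ because \eqref{kur} is injective. This proves i). In case ii), \eqref{kur} shows that every $K_0$ contains a point with non-trivial $\Aut^1$. So $\mathcal T_V\subset\mathcal T_V^\Z$ contains an arrow which is not an identity.
\end{proof}

\section{Exceptional points in the K\"ahler setting}
\label{seckahler}

We call a compact complex manifold \emph{ruled} if it is bimeromorphic to the projectivization of a vector bundle of rank at least two over a compact manifold. A ruled manifold is covered by rational curves and has Kodaira dimension $-\infty$.

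We use two known results. The first is Lieberman's compactness theorem \cite{Lieberman}, in the form of \cite[Proposition 9.1]{MGeo}. If $X_0$ is K\"ahler, the graphs of the arrows of $\mathcal T^\Z_V$ lying over a compact subset of $K_0\times K_0$ are relatively compact in the space of relative cycles. Moreover, an irreducible component of that space containing one such graph has a dense Zariski open subset of graphs of arrows.

The second is the negativity lemma, see \cite[Lemma 1.3]{Wang} for the analytic case. Let $h$ be a proper bimeromorphic morphism of manifolds and let $D$ be an $h$-exceptional $\Q$-divisor. If $D\cdot C\geq0$ for every curve $C$ contracted by $h$, then $D\leq0$.

\begin{proposition}\label{proper}
Assume $X_0$ is K\"ahler and not ruled. Let $(J_n,F_n)$ be arrows of $\mathcal T_V^\Z$ such that $J_n$ and $J_n\cdot F_n$ tend to $J_0$. Then a subsequence of $(F_n)$ converges in the $C^\infty$ topology to an automorphism of $X_0$.
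\end{proposition}

\begin{proof}
After extraction, the graphs of the $F_n$ lie in one irreducible component of the cycle space and converge to a cycle $\gamma$ of $X_0\times X_0$. Choose a holomorphic map from a disk $\Delta$ to this component that sends $0$ to $\gamma$ and every other point to the graph of an arrow. It gives two smooth families $\X,\X'\to\Delta$ with central fiber $X_0$, and a bimeromorphic map $\Phi:\X\dashrightarrow\X'$ over $\Delta$. This map is an isomorphism over $\Delta\setminus\{0\}$, and $\Phi_t$ is trivial on $H^*(M,\Z)$ for $t\neq0$.

Shrink $\Delta$. By Hironaka's theorems, there is a finite sequence of blow-ups $p:Z\to\X$, with smooth connected centers over $0$, such that $q=\Phi\circ p$ is holomorphic. The central fiber of $Z$ consists of the strict transform of $X_0$ and of the $p$-exceptional divisors $E_i$, which are ruled. One of its components is mapped bimeromorphically by $q$ onto the central fiber of $\X'$, and the others are contracted. As $X_0$ is not ruled, that component is the strict transform. Hence the $E_i$ are also $q$-exceptional.

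Choose a closed $2$-form on $M$ with rational class $\kappa$, so close to a K\"ahler form that it is positive on all complex tangent lines of $X_0$. Then $\kappa$ is positive on every curve of $X_0$. It defines classes $\kappa$ on $\X$ and $\kappa'$ on $\X'$. By the formula for the cohomology of a blow-up,
\[
q^*\kappa'=p^*\beta+[D],\qquad \beta\in H^2(\X,\Q),\quad D=\textstyle\sum d_iE_i,\quad d_i\in\Q .
\]
Restriction to a fiber over $t\neq0$ gives $\beta=\kappa$. If $p$ contracts a curve $C$, then $D\cdot C=\kappa'\cdot q_*C\geq0$, so $D\leq0$. If $q$ contracts $C$, then $-D\cdot C=\kappa\cdot p_*C\geq0$, so $D\geq0$. Thus $D=0$, and $q$ contracts every curve contracted by $p$.

The fibers of $p$ are connected and projective, so $q$ is constant on them and $\Phi$ is holomorphic. By symmetry of the hypotheses, so is $\Phi^{-1}$. Therefore $\gamma$ is the graph of an automorphism $\Phi_0$. Convergence of cycles implies Hausdorff convergence of their supports, so $F_n\to\Phi_0$ uniformly. Cauchy estimates in charts of the Kuranishi family give $C^\infty$ convergence.
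\end{proof}

\begin{theorem}\label{thmnonruled}
A compact K\"ahler manifold which is not ruled is neither exceptional nor $\Z$-exceptional.
\end{theorem}

\begin{proof}
Fix $W$. Suppose that $\mathcal A_1\neq\mathcal T_V$ for arbitrarily small $K_0$. Then there are arrows $(J_n,F_n)$ as in Proposition \ref{proper}, with $F_n\in\D$ and with $F_n$ or $F_n^{-1}$ outside $\mathcal D_1$. A subsequence converges to an automorphism, which lies in $\Aut^1(X_0)$ because $\D$ is closed. This is impossible, since $\mathcal D_1$ is a neighborhood of $\Aut^1(X_0)$. The same proof applies to $\mathcal A_\Z$.
\end{proof}

\begin{corollary}\label{corcatanese}
Assume $X_0$ is K\"ahler, not ruled, and $\Aut^1(X_0)$ is trivial. Then, for $K_0$ small, the map $K_0\to\I/\D$ is a homeomorphism onto an open set.
\end{corollary}

\begin{proof}
It is continuous and open by \eqref{kur}. It is injective by Theorem \ref{thmnonruled} and Lemma \ref{criterion}.
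\end{proof}

\section{Examples of exceptional projective manifolds}
\label{secexamples}

\subsection{A rational surface}
Let $(x,y)$ be affine coordinates on $\PP^1\times\PP^1$. Let $R\simeq\C^8$ be the space of pairs $r=(f,h)$ of elements of $x\C[x]/(x^5)$. Define $Y_r$ by blowing up
\begin{enumerate}[i)]
\item the first five infinitely near points of the curve $y=f(x)$, starting with $(0,0)$;
\item the first five infinitely near points of the curve $y=1+h(x)$, starting with $(0,1)$;
\item the point $(0,\infty)$.
\end{enumerate}
Giving five such points is the same as giving the $4$-jet of the curve. The $Y_r$ form a smooth family over $R$. As $R$ is contractible, we may trivialize it smoothly and write $Y_r=(M,J_r)$.

Let $G$ be the group of homographies $x\mapsto\alpha x/(1+\beta x)$, $\alpha\neq0$. Its action on the first factor lifts to the family, over the action $g\cdot(f,h)=(f\circ g^{-1},h\circ g^{-1})$ on $R$.

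\begin{lemma}\label{stab}
Each map $g:Y_r\to Y_{g\cdot r}$ belongs to $\D$. Both $\Aut^1(Y_r)$ and $\Aut^\Z(Y_r)$ are equal to the stabilizer of $r$ in $G$.
\end{lemma}

\begin{proof}
For fixed $r$, this diffeomorphism of $M$ depends continuously on $g$, and $G$ is connected. This gives the first claim.

An element of $\Aut^\Z(Y_r)$ preserves every irreducible curve of negative self-intersection. So it descends through the successive blow-downs and fixes their centers, cf.\ \cite[\S2]{CL}. On $\PP^1\times\PP^1$ it preserves each ruling, and it fixes the values $x=0$ and $y=0,1,\infty$. Hence it is an element of $G$ that preserves both jets.
\end{proof}

\begin{theorem}\label{thmsurface}
Let $X_0=Y_{(x^3,x^4)}$.
\begin{enumerate}[\rm i)]
\item The group $\Aut^\Z(X_0)$ is trivial, and $X_0$ is exceptional and $\Z$-exceptional.
\item The same holds for $X_0\times C^{m}$, where $C$ is a curve of genus two and $m\geq1$.
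\item The map from the Kuranishi space of $X_0$ to $\I/\D$ is injective on no neighborhood of the base point.
\end{enumerate}
\end{theorem}

\begin{proof}
For $g(x)=\alpha x/(1+\beta x)$, we have modulo $x^5$
\[
g(x)^3=\alpha^3(x^3-3\beta x^4),\qquad g(x)^4=\alpha^4x^4 .
\]
So the stabilizer of $(x^3,x^4)$ is trivial. Now set, for $t\neq0$,
\[
r_t=(x^3-tx^2,\,x^4),\qquad s_t(x)=\frac{-x}{1+x/t}.
\]
Modulo $x^5$, we have $s_t(x)^4=x^4$ and
\[
s_t(x)^3-t\,s_t(x)^2=\Big(-x^3+\frac{3x^4}{t}\Big)-\Big(tx^2-2x^3+\frac{3x^4}{t}\Big)=x^3-tx^2 .
\]
So $s_t$ fixes $r_t$. Letting $t\to0$, Lemmas \ref{stab} and \ref{criterion} give i).

A cohomologically trivial automorphism of $X_0\times C^m$ descends to the Albanese image $C^m$. There it is trivial on $H^1$, so it is the identity. It then restricts to an element of $\Aut^\Z(X_0)$ on each fiber, so it is the identity. Lemma \ref{criterion}, applied with $s_t\times Id$, gives ii).

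For iii), use \eqref{kur} to write $J_r=k(r)\cdot e(\xi_r)$ with $k(r)\in K_0$. Fix a small $t\neq0$. Take $r=(f,h)$ close to $r_t$ with $f'(0)\neq0$, and put $r'=s_t\cdot r$. The points $k(r)$ and $k(r')$ lie in the same $\D$-orbit. If they were equal, then $e(\xi_r)^{-1}\circ e(\xi_{r'})\circ s_t$ would belong to $\Aut^1(Y_r)$, which is trivial since $f'(0)\neq0$. But this diffeomorphism tends to $s_t\neq Id$ as $r\to r_t$. So $k(r)\neq k(r')$ for $r$ close enough to $r_t$.
\end{proof}

\subsection{A limit of exceptional points}
Consider pairs $A=(A_1,A_2)$ of traceless symmetric complex $3\times3$ matrices, with the norm $\|A\|^2=\sum\mathrm{Tr}\,A_iA_i^*$. For $\|A\|<1$, let $Z_A$ be the blow-up of $Q=\PP^2\times\PP^1$ along the three conics
\[
\{x^{T}x=0\}\times\{0\},\qquad \{x^{T}(Id+A_i)x=0\}\times\{i\}\quad(i=1,2).
\]

\begin{theorem}\label{thmnotclosed}
The threefold $Z_0$ is neither exceptional nor $\Z$-exceptional, but it is a limit of points which are both.
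\end{theorem}

\begin{proof}
Let $N$ be the normal bundle of the center of the blow-up. The direct image of $\Theta_{Z_0}$ is the kernel of $\Theta_Q\to N$, the higher direct images vanish, and $H^1(Q,\Theta_Q)=0$. So $H^1(Z_0,\Theta)$ is the cokernel of $H^0(Q,\Theta_Q)\to H^0(N)$. Vector fields on $Q$ account exactly for the motions of the three planes and of the first conic. Hence the Kodaira--Spencer map of $(Z_A)$ at $0$ is bijective. This family is thus the Kuranishi family, and we take for $K_0$ any small ball $\|A\|<\varepsilon$.

A cohomologically trivial isomorphism $Z_A\to Z_{A'}$ respects the pull-backs of $\OO(1,0)$ and $\OO(0,1)$, and each exceptional divisor. So it comes from an automorphism of $Q$ matching the conics in order, that is, from some $g\in\mathrm{SO}_3(\C)$ with $gAg^{-1}=A'$. Write $g=u\exp(h)$, with $u\in\mathrm{SO}_3(\R)$ and $h\in i\,\mathfrak{so}_3(\R)$. As in \cite{KN}, the function $s\mapsto\|e^{sh}Ae^{-sh}\|^2$ is a sum of real exponentials with non-negative coefficients, so it is convex. Also $\mathrm{SO}_3(\R)$ is connected and preserves the norm. If $A,A'\in K_0$, we therefore get a path $g_s$ from $Id$ to $g$ with $g_sAg_s^{-1}\in K_0$ throughout.

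Subdividing this path, we write any arrow of $\mathcal T_V^\Z$ as a product of arrows arbitrarily close to the identity. Thus $\mathcal A_1=\mathcal T_V=\mathcal A_\Z=\mathcal T_V^\Z$, which is the first claim. It also follows that $\Aut^1(Z_A)=\Aut^\Z(Z_A)$ is the stabilizer of $A$ in $\mathrm{SO}_3(\C)$.

Every complex matrix is similar to a symmetric one. So there are arbitrarily small symmetric $A_1$ with $A_1^3=0\neq A_1^2$. An element $g\in\mathrm{SO}_3(\C)$ commuting with $A_1$ is a polynomial in $A_1$. It is thus symmetric, so $g^2=Id$. In the local ring $\C[A_1]$ this forces $g=\pm Id$, hence $g=Id$. On the other hand, $A_1$ is a limit of traceless symmetric matrices with distinct eigenvalues, and these have stabilizer $(\Z/2)^2$. By Lemma \ref{criterion}, $Z_{(A_1,0)}$ is exceptional and $\Z$-exceptional.
\end{proof}

\section{Bundles of Hopf surfaces and their deformations}
\label{sechopf}

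We turn to part II. The fibers of our bundles are chosen for two properties. They deform in one way only, which lets us control a whole component of $\T$. They also carry a loop of automorphisms that contracts among diffeomorphisms but not among automorphisms, and this will produce the exceptional arrows.

\subsection{The fiber}
Let $\Gamma\subset\mathrm{SU}(2)$ be the binary icosahedral group and let $\bar\Gamma=\Gamma/\{\pm1\}$. For $\tau$ in the upper half plane $\mathbb H$, set
\[
S'_\tau=(\C^2\setminus\{0\})/\langle-1,e^{i\pi\tau}\rangle,\qquad S_\tau=S'_\tau/\bar\Gamma,\qquad E_\tau=\C/(\Z+\tau\Z).
\]
An element $z\in E_\tau$ acts on both surfaces as the homothety $e^{i\pi z}$. The action on $S'_\tau$ is free, with quotient $\PP^1$. On $S_\tau$ it has a quotient map $\rho:S_\tau\to\PP^1/\bar\Gamma$.

We identify $E_\tau$ with $T=\R^2/\Z^2$ through $(r,s)\mapsto r+s\tau$. We identify $S_\tau$ with
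\begin{equation}\label{model}
(\Gamma\backslash\mathrm{SU}(2))\times\R/\Z
\end{equation}
by sending $(g,s)$ to the first column of $e^{i\pi\tau s}g$. Then $(r,s)\in T$ acts by right multiplication by $\mathrm{diag}(e^{i\pi r},e^{-i\pi r})$ on the first factor, and by translation by $s$ on the second. In this model, neither the action nor $\rho$ depends on $\tau$.

\begin{lemma}\label{hopf}
\begin{enumerate}[\rm i)]
\item A complex surface diffeomorphic to \eqref{model} is isomorphic to some $S_\tau$.
\item $S_\tau\simeq S_{\tau'}$ if and only if $\tau-\tau'\in\Z$, and $\Aut(S_\tau)=E_\tau$.
\item The family $(S_\tau)_{\tau\in\mathbb H}$ is complete at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The fundamental group is $\Gamma\times\Z$. By Kodaira \cite{Kodaira}, the cover diffeomorphic to $\mathbb S^3\times\mathbb S^1$ is the quotient of $\C^2\setminus\{0\}$ by a contraction
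\[
(z_1,z_2)\mapsto(\alpha_1z_1+\lambda z_2^m,\alpha_2z_2),\qquad(\alpha_1-\alpha_2^m)\lambda=0 .
\]
By Hartogs' Theorem, $\Gamma$ acts on $\C^2$ and fixes $0$. Its tangent representation is faithful, hence irreducible. The contraction commutes with $\Gamma$, so its linear part is scalar, and it is therefore a homothety. A holomorphic map commuting with a contracting homothety is linear. So $\Gamma$ acts linearly, and its image is conjugate to the standard subgroup.

ii) An isomorphism lifts to an automorphism of $\C^2$ conjugating the two deck groups. Their centers consist of homotheties, so the lift commutes with $e^{i\pi\tau}$ and is linear. The centers are then equal, which means $\tau-\tau'\in\Z$. Finally, the normalizer of $\Gamma$ in $\mathrm{GL}_2(\C)$ is $\C^*\Gamma$.

iii) For the primary Hopf surface defined by a homothety, varying the matrix identifies $H^1(\Theta)$ with $\mathfrak{gl}_2(\C)$ \cite[\S15]{KS}. So $H^1(S_\tau,\Theta)=\mathfrak{gl}_2(\C)^\Gamma$ is the line of scalars, and the Kodaira--Spencer map of $(S_\tau)$ is onto. This implies completeness \cite{KScomplete}.
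\end{proof}

\subsection{Icosahedral fourfolds}
\label{secico}
Let $C$ be a curve of genus two and let $L=H^1(C,\Z)$. We represent classes on $C$ by harmonic forms. Let $B\to C$ be a topologically trivial holomorphic principal bundle whose fiber is an elliptic curve. It is a K\"ahler surface, embedded in $\Alb(B)$ as the preimage of $C\subset\Jac(C)$.

Fix two classes in $H^1(B,\Z)$ that restrict to a basis on the fibers. In a suitable smooth equivariant trivialization $B=C\times\R^2/\Z^2$, they are the classes of $dy_1$ and $dy_2$. The holomorphic $1$-forms of $B$ are spanned by those of $C$ and by a form
\[
w=dy_1+\sigma\,dy_2+\epsilon ,
\]
where $\sigma\in\C\setminus\R$ and $\epsilon$ is a closed form on $C$.

Let $a,b,c\in L$ be linearly independent, with $a$ primitive and with intersection number $a\cdot c\neq0$. Set
\[
\Omega_1=a\wedge dy_1,\qquad\Omega_2=b\wedge dy_1+c\wedge dy_2 .
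\]

\begin{definition}
An \emph{icosahedral fourfold} is a manifold $X=(P\times S_\tau)/E_\tau$, where $B,a,b,c$ are as above and $P\to B$ is a holomorphic principal $E_\tau$-bundle whose underlying $T$-bundle has Euler classes $[\Omega_1]$ and $[\Omega_2]$.
\end{definition}

Such an $X$ is a bundle over $B$ with fiber $S_\tau$, so it is not K\"ahler. Put
\begin{equation}\label{eta}
\Omega=\Omega_1+\tau\Omega_2,\qquad\eta=\sigma(a+\tau b)-\tau c .
\end{equation}
Then $\Omega=(a+\tau b)\wedge(w-\epsilon)-\eta\wedge dy_2$. So $\Omega^{0,2}$ is a non-zero constant times the antiholomorphic form $\eta^{0,1}\wedge\bar w$.

The bundle $P$ has a connection form $\theta$ of type $(1,0)$. Its curvature has no $(0,2)$-part and is cohomologous to $\Omega$. Hence $\eta$ is holomorphic. Since $B$ is K\"ahler, we can add a $(1,0)$-form of $B$ to $\theta$ so that
\begin{equation}\label{theta}
\theta=\theta_1+\tau\theta_2,\qquad\theta_j\text{ real},\qquad d\theta_j=\Omega_j .
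\end{equation}
Conversely, assume that $\eta$ is holomorphic. Then a smooth $T$-bundle with a connection satisfying \eqref{theta} becomes a holomorphic $E_\tau$-bundle when $\theta$ is declared to be of type $(1,0)$.

\begin{lemma}\label{exist}
Icosahedral fourfolds exist. Moreover, let $(M,J_0)$ be one, and let $C_n$ be complex structures on the surface underlying $C$ that converge smoothly to $C$. Then, for $n$ large, there are icosahedral structures $J_n\to J_0$ on $M$ with base curve $C_n$, and with the same classes $a,b,c$ and the same smooth bundle $P$.
\end{lemma}

\begin{proof}
Let $\mathfrak H$ be the Siegel space of weight one Hodge structures on $L$ polarized by the intersection form. Recall that in genus two the period map from Teichm\"uller space to $\mathfrak H$ is a local isomorphism with dense image.

At any point of $\mathfrak H$, the plane $H^{1,0}$ lies in no hyperplane defined over $\R$. So it meets $\C a+\C b+\C c$ in a line, which varies continuously. The condition that this line be spanned by a vector $\eta$ as in \eqref{eta}, with $\sigma\notin\R$ and $\tau\in\mathbb H$, is therefore open, and $\sigma,\tau$ are continuous on this open set.

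Take $a\cdot c=1$ and $b\neq0$ orthogonal to $a$ and $c$. For $\tau=i$ and $\sigma=i-1$ we get $i\,\eta\cdot\bar\eta=2>0$. So $\eta\in H^{1,0}$ at some point of $\mathfrak H$. The open set is then non-empty and contains the periods of a curve. This proves existence.

For the second claim, the same remark gives $\sigma_n\to\sigma$ and $\tau_n\to\tau$. Define $B_n$ by $C_n$ and the form $dy_1+\sigma_ndy_2+\epsilon$. The harmonic representatives on $C_n$ are $a+da_n$, $b+db_n$, $c+dc_n$, for functions $a_n,b_n,c_n$ tending smoothly to $0$. We use the connection
\[
(\theta_1+a_ndy_1)+\tau_n(\theta_2+b_ndy_1+c_ndy_2)
\]
on $P$, and the structure $S_{\tau_n}$ on \eqref{model}.
\end{proof}

\begin{lemma}\label{cohomology}
Let $X$ be an icosahedral fourfold. Then
\begin{enumerate}[\rm i)]
\item $b_1(X)=6$ and $h^1(X,\OO)=3$;
\item $X$ has no non-zero holomorphic $3$-form;
\item the cup product $\bigwedge^2H^1(X,\R)\to H^2(X,\R)$ has rank at least $2$.
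\end{enumerate}
\end{lemma}

\begin{proof}
The form $\Omega^{2,0}$ is holomorphic. It is not zero. Otherwise $\Omega$, $\bar\Omega$ and hence $\Omega_1$ would be of type $(1,1)$, whereas $\Omega_1^{2,0}=\bar\sigma(\bar\sigma-\sigma)^{-1}a^{1,0}\wedge w\neq0$.

The $\bar\Gamma$-cover $X'=(P\times S'_\tau)/E_\tau$ of $X$ is a principal $E_\tau$-bundle over $Y=B\times\PP^1$. Its curvature is $\Omega$ plus a form on $\PP^1$. In the Leray sequence
\[
0\to H^1(Y,\OO)\to H^1(X',\OO)\to H^1(E_\tau,\OO)\to H^2(Y,\OO),
\]
the last map is computed by applying $\bar\partial$ to the conjugate of the connection form, cf.\ \cite{Hofer}. It sends a generator to the class of $\overline{\Omega^{2,0}}$, so it is injective. Thus $h^1(X,\OO)\leq h^1(X',\OO)=3$. Since $H^1(B,\R)$ injects in $H^1(X,\R)$, which injects in $H^1(X,\OO)$, we get i).

A holomorphic form of positive degree on $\C^2$ which is invariant under a contracting homothety vanishes. So $S_\tau$ has no holomorphic $1$-forms or $2$-forms. On a fiber, the bundle of $3$-forms of $X$ is an extension of sums of the bundles of $1$-forms and $2$-forms of $S_\tau$. This gives ii).

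The cup product of $B$ has rank $10$. The kernel of $H^2(B,\R)\to H^2(X,\R)$ has dimension at most $b_1(S_\tau)=1$. This gives iii).
\end{proof}

\subsection{Deformations in the large}

\begin{theorem}\label{thmlarge}
Let $\pi:\X\to\Delta$ be a smooth family of compact complex manifolds over a disk. If one fiber is an icosahedral fourfold, then all fibers are.
\end{theorem}

\begin{proof}
Covering $\Delta$ by smaller disks, we may assume that $\pi$ has a section. Let $X_0$ be the icosahedral fiber.

\smallskip
\emph{Step 1: the Albanese map.}
Let $\mathcal F$ be the direct image of the sheaf of closed relative holomorphic $1$-forms. By the relative Poincar\'e lemma,
\[
\mathcal F=\ker\big(H^1(M,\C)\otimes\OO_\Delta\to R^1\pi_*\OO_\X\big).
\]
By Lemma \ref{cohomology} and semicontinuity, $\mathcal F$ has rank at least $3$.

On a compact manifold, a closed holomorphic $1$-form with exact real part is zero, by the maximum principle. So a section of $\mathcal F$ whose class vanishes at $t_0$ is divisible by $t-t_0$ in $\mathcal F$. Thus $\mathcal F$ is a subbundle. For the same reason, its fibers $F_t$ inject in $H^1(M,\R)$ under the real part. Hence $\mathcal F$ has rank $3$ and $F_t\oplus\bar F_t=H^1(M,\C)$.

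Integration from the section now gives a holomorphic map $\alpha$ from $\X$ to the family of tori $F_t^*/H_1(M,\Z)$. Each $\alpha_t$ is an isomorphism on real $H^1$. The map $\alpha_0$ is the projection to $B$ followed by an immersion.

\smallskip
\emph{Step 2: the fibration outside codimension two.}
For $t$ near $0$, the fiber $X_t$ has no holomorphic $3$-form, so $\alpha_t$ has rank at most $2$. By analytic continuation this holds for all $t$. By Lemma \ref{cohomology} iii), the image of $\alpha_t$ is neither a point nor an irreducible curve. So it is a surface for every $t$.

Let $Z\subset\X$ be the analytic set where $\alpha_t$ has rank less than $2$. The analytic set $\pi(Z)$ misses $0$, so it is discrete. Each $\alpha(Z\cap X_t)$ has dimension at most $1$. Hence $\alpha^{-1}(\alpha(Z))$ has codimension at least two in $\X$. Its complement $\X^\circ$ is connected, contains $X_0$ and meets every $X_t$.

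On $\X^\circ$, the map $\alpha$ has constant rank and compact fibers. Call the connected components of these fibers \emph{leaves}. By the constant rank theorem, the image of the germ of $\X^\circ$ at a point is a smooth germ. This germ is locally constant along a leaf, hence constant. So, on a suitable neighborhood of any leaf, $\alpha$ is a proper submersion onto a manifold. All leaves are therefore diffeomorphic. By Lemma \ref{hopf}, they are surfaces $S_\tau$, and near each leaf the family of leaves is a pull-back of $(S_\tau)$.

The function $e^{2i\pi\tau}$ is then well defined and holomorphic on $\X^\circ$. It extends to $\X$, so it depends only on $t$. It takes values in the punctured unit disk because $\X^\circ$ meets every fiber. We obtain a holomorphic function $\tau(t)\in\mathbb H$ extending the given value at $0$.

\smallskip
\emph{Step 3: extension of the fibration.}
Let $\X'\to\X$ be the $\bar\Gamma$-cover that extends $X_0'\to X_0$. On a leaf, it is given by a conjugacy class of homomorphisms $\pi_1(S_\tau)\to\bar\Gamma$. This class does not depend on the identification of the leaf with $S_\tau$, because $\Aut(S_\tau)$ is connected. It is locally constant, so it is everywhere the standard one. Thus the preimage of each leaf is $\bar\Gamma$-equivariantly isomorphic to $S'_\tau$. As $\bar\Gamma$ has trivial center, the isomorphism is unique up to $E_\tau$.

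The linear action of $\mathfrak{gl}_2(\C)$ on $S'_\tau$ commutes with $E_\tau$. So it defines holomorphic vector fields on the preimage of $\X^\circ$. They extend to $\X'$ by Hartogs' Theorem. They are tangent to the compact fibers $X'_t$, hence complete. Integrating them, we let $(g,s)\in\mathrm{SU}(2)\times\R$ act on $X'_t$ as $e^{i\pi\tau(t)s}g$. By density, this action factors through the compact group
\[
U=(\mathrm{SU}(2)/\{\pm1\})\times\R/\Z .
\]
The group $U$ acts simply transitively on $S'_\tau$, hence freely on $X'_0$. Averaging an Ehresmann connection over $U$ shows that all $X'_t$ are equivariantly diffeomorphic, cf.\ \cite{PS}. So $U$ acts freely on all of $\X'$.

At each point, our vector fields span a complex subspace of dimension at most $2$, by density. It contains the tangent space to the orbit, which has real dimension $4$. So the orbits are the leaves of a regular holomorphic foliation. Hence $\mathcal B=\X'/U$ is a complex manifold, and $\X'\to\mathcal B\to\Delta$ are proper holomorphic submersions. By density again, $\bar\Gamma$ preserves every orbit.

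We thus get a smooth family $\X\to\mathcal B$, whose fibers over $B_t$ are isomorphic to $S_{\tau(t)}$ by Lemma \ref{hopf}. The isomorphisms from $S_{\tau(t)}$ to these fibers form a principal $T$-bundle over $\mathcal B$. Its restriction $P_t$ to $B_t$ is a holomorphic $E_{\tau(t)}$-bundle, and $X_t$ is the associated bundle. The Euler classes of $P_t$ are the parallel transports of those of $P_0$.

\smallskip
\emph{Step 4: the base.}
It remains to see that $B_t$ is a topologically trivial principal elliptic bundle over a curve $C_t$ with $H^1(C_t,\Z)=L$. Results of this kind are in \cite{CatLarge}; here is a direct argument.

The surface $B_t$ is K\"ahler since $b_1$ is even, and its topology gives $h^{1,0}=3$ and $h^{2,0}=2$. So two independent holomorphic $1$-forms have zero wedge product. By the Castelnuovo--de Franchis Theorem, they come from a map with connected fibers $B_t\to C_t$ onto a curve. The kernel of the cup product on $\bigwedge^2H^1(B_t,\C)$ lies in $\bigwedge^2L_\C$, so $H^{1,0}(C_t)\subset L_\C$. Hence $C_t$ has genus two, and $H^1(C_t,\Z)=L$ since both lattices are saturated.

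The restriction $B'$ of $\Alb(B_t)\to\Jac(C_t)$ to $C_t$ is a topologically trivial principal elliptic bundle. The map $B_t\to B'$ is bijective on integral $H^1$, which generates the cohomology ring of $B_t$. The Betti numbers agree, so it is bijective on integral cohomology. It therefore has degree one and contracts no curve, so it is an isomorphism.
\end{proof}

\begin{corollary}\label{corcomponent}
The icosahedral structures on $M$ form a union of connected components of $\I$.
\end{corollary}

\begin{proof}
Two points of a connected Kuranishi space are joined by a chain of holomorphic disks. So either all or none of its points are icosahedral. By \eqref{kur}, the set of icosahedral structures is open and closed.
\end{proof}

\section{A connected component of exceptional points}
\label{seccomponent}

In this section $X_0=(M,J_0)$ is an icosahedral fourfold, and we keep the notations of \S\ref{secico}.

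\subsection{Gauge transformations}
A smooth map $u:B\to T$ acts on $P$ by a diffeomorphism $\mu_u$. For $k\in L$, choose a map $u$ from $C$ to the first circle of $T$ with $[du]=k$, and write $\mu_k=\mu_u$. Up to equivariant isotopy, it depends only on $k$. Every equivariant diffeomorphism of $P$ induces a diffeomorphism of $M$. Finally, let $*$ be the Hodge operator of $C$, and consider the real plane
\[
\Pi(C)=\R c+\R{*c}=\{k\in L_\R\mid k^{0,1}\in\C\,c^{0,1}\}.
\]

\begin{lemma}\label{gauge}
Let $k\in L$.
\begin{enumerate}[\rm i)]
\item If $k\in\Pi(C)$, then $\mu_k$ is equivariantly isotopic to an equivariant biholomorphism of $P$.
\item If $\mu_k$ is homotopic to an equivariant biholomorphism of $P$, then $k\in\Pi(C)$. If it is homotopic to the identity of $P$, then $k=0$.
\item If $k\in2L$ and $k\cdot a=0$, then $\mu_k$ induces an element of $\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
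View $v\in\R^2$ as a vector field along the fibers of $B\to C$. Let $h_v$ be the time one flow of its horizontal lift to $P$. The contraction $i_v\Omega$ is a closed form on $C$, and Cartan's formula gives
\[
(h_v\circ\mu_u)^*\theta=\theta+i_v\Omega+du .
\]
So $h_v\circ\mu_u$ is holomorphic if and only if $(i_v\Omega+du)^{0,1}=0$. Since $\eta^{0,1}=0$, we have
\begin{equation}\label{contraction}
i_v\Omega=-v_1(a+\tau b)-v_2\tau c,\qquad(i_v\Omega)^{0,1}=-\frac\tau\sigma(v_1+\sigma v_2)\,c^{0,1}.
\end{equation}
As $v$ varies, the last form runs through $\C\,c^{0,1}$. This proves i).

For ii), we first claim that if $\mu_u$ is homotopic to the identity of $P$, then $[du]=[i_\delta\Omega]$ for some $\delta\in\Z^2$. The group $\pi_1(P)$ is a central extension of $\pi_1(B)=\pi_1(C)\times\Z^2$ by $\Z+\tau\Z$. The map $\mu_u$ multiplies a loop by the period of $du$ on its projection $\ell$. If this automorphism is the conjugation by some element, that element projects to the center of $\pi_1(B)$, that is, to some $\delta\in\Z^2$. The commutator of lifts of $\delta$ and $\ell$ is, up to sign, the Euler class evaluated on the torus that they sweep out. This is $\int_\ell i_\delta\Omega$, and the claim follows.

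If $\mu_k$ is homotopic to the identity, then $i_\delta\Omega=k$ is real. By \eqref{contraction}, $\delta_1b+\delta_2c=0$. So $\delta=0$ and $k=0$.

Now let $g$ be an equivariant biholomorphism homotopic to $\mu_k$. It induces an automorphism of $B$ that is trivial on $H^1$, hence a translation of $\Alb(B)$ preserving $B$. No non-zero translation of $\Jac(C)$ preserves the theta divisor $C$. So this is a translation along the fibers of $B\to C$, and $g=h_v\circ\mu_u$ for some $v$ and $u$. By the claim, $k=[du]+[i_\delta\Omega]$ for some $\delta$. Since $g$ is holomorphic, $k^{0,1}=(i_{\delta-v}\Omega)^{0,1}$. So $k\in\Pi(C)$.

For iii), write $P=P_1\times_BP_2$, where $P_j$ is the circle bundle with Euler class $[\Omega_j]$. The primitive class $a$ is dual to a simple closed curve $\ell\subset C$. So $P_1$ is trivial above $C\setminus\ell$. By \eqref{model}, the part of $M$ above $C\setminus\ell$ is the product of the corresponding part of $P_2$ with $\Gamma\backslash\mathrm{SU}(2)$. The group $\mathrm{SU}(2)$ acts on it by right multiplication.

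Since $k$ is even and $\int_\ell k=0$, we can represent $k$ by a map $u:C\to\R/2\Z$ that vanishes near $\ell$. Then $\mu_k$ acts on $M$ as right multiplication by
\[
\mathrm{diag}(e^{i\pi u},e^{-i\pi u}):C\longrightarrow\mathrm{SU}(2).
\]
This map misses a point of $\mathrm{SU}(2)$, and the complement of that point contracts smoothly onto $Id$, keeping $Id$ fixed. Right multiplication by the resulting homotopy is an isotopy to the identity. It is constant above a neighborhood of $\ell$, so it is defined on all of $M$.
\end{proof}

\subsection{An invariant of arrows}
The fibers of an icosahedral fourfold are those of its Albanese map, so biholomorphisms respect them. By Lemma \ref{hopf} ii), the maps $\rho$ of the fibers glue into a map $\rho_J:X_J\to\PP^1/\bar\Gamma$. For the same reason, biholomorphisms between icosahedral fourfolds are $E_\tau$-equivariant and commute with these maps.

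Take $K_0$ connected, so that all its points are icosahedral. Then $\rho_J$ depends continuously on $J\in K_0$ in the $C^\infty$ topology. Indeed, pull the Kuranishi family back to a resolution of the reduction of $K_0$. There $h^1(\OO)$ is constant, so the sheaf $\mathcal F$ of Step 1 is a subbundle of rank $3$. The relative Albanese map thus exists locally over the base, and it has constant rank. As in Step 2, its fibers form locally a pull-back of $(S_\tau)$. So $\rho$ is holomorphic on the total space. The resolution is proper and onto, which gives continuity on $K_0$.

Fix concentric disks $D'\Subset D$ in $\PP^1/\bar\Gamma$, with center $p$ and containing no branch point. Set
\[
O=\rho_{J_0}^{-1}(D),\qquad O'=\rho_{J_0}^{-1}(D'),\qquad N_J=\rho_J^{-1}(p).
\]
Then $N_{J_0}$ is isomorphic to $P$, and $O$ is diffeomorphic to $P\times D$. The group $\Aut(X_0)$ preserves $O$ and $N_{J_0}$. We take $K_0$ and $W$ small enough for the following to hold.
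\begin{enumerate}[a)]
\item For $J\in K_0$, we have $N_J\subset O'$, and the inclusion $j_J:N_J\to O$ is a homotopy equivalence.
\item For $\xi\in W$ and $s\in[0,1]$, we have $e(s\xi)(O')\subset O$.
\end{enumerate}
An arrow $(J,F)$ of $\mathcal T_V^\Z$ maps $N_{J\cdot F}$ onto $N_J$. So we may set
\[
\nu(J,F)=[\,j_J\circ F\circ j_{J\cdot F}^{-1}\,],
\]
a homotopy class of self-equivalences of $O$, or equivalently of $P$. It is multiplicative under composition of arrows.

\begin{lemma}\label{invariant}
If $(J,F)$ belongs to $\mathcal A_\Z$, then $\nu(J,F)$ is the class of an equivariant biholomorphism of $P$.
\end{lemma}

\begin{proof}
These classes form a group, so we may assume that $F=g\circ e(\xi)$ with $g\in\Aut(X_0)$ and $\xi\in W$. By a) and b), the maps $g\circ e(s\xi)$ send $N_{J\cdot F}$ into $O$. They form a homotopy from $g\circ j_{J\cdot F}$ to $j_J\circ F$. So $\nu(J,F)$ is the class of the restriction of $g$ to $N_{J_0}\simeq P$.
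\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thmcomponent}
Let $\mathcal C$ be a connected component of $\I$ containing an icosahedral structure. Then
\begin{enumerate}[\rm i)]
\item every point of $\mathcal C$ is exceptional and $\Z$-exceptional;
\item the points where $\Aut^1/\Aut^0$ has an element of infinite order are dense in $\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J_0\in\mathcal C$. It is icosahedral by Corollary \ref{corcomponent}.

The plane $\Pi(C)$ is symplectic. By Witt's Theorem, the stabilizer of $c$ in $\mathrm{Sp}(L_\R)$ acts transitively on the symplectic planes containing $c$, and rational planes are dense among these. So there are elements $g_n\to Id$ of this stabilizer such that $g_n\Pi(C)$ is rational and different from $\Pi(C)$. The period map is a local isomorphism, so $g_n\circ*\circ g_n^{-1}$ is the Hodge operator of a curve $C_n$, with $C_n\to C$. We have $\Pi(C_n)=g_n\Pi(C)$. Let $J_n\to J_0$ be given by Lemma \ref{exist}. By construction, $\rho_{J_n}=\rho_{J_0}$.

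As $\Pi(C_n)$ is a rational plane, it contains a non-zero $k_n\in2L$ with $k_n\cdot a=0$. Since $c\cdot a\neq0$, the classes $c$ and $k_n$ span $\Pi(C_n)$. Therefore
\begin{equation}\label{notin}
k_n\notin\Pi(C).
\end{equation}
Apply Lemma \ref{gauge} i) and iii) to $X_{J_n}$. We get $f_n\in\Aut^1(X_{J_n})$ whose restriction to $N_{J_0}\simeq P$ is homotopic to $\mu_{k_n}$.

Let $W$ and $K_0$ satisfy a) and b). For $n$ large, write $J_n=J'_n\cdot e(\xi_n)$ with $J'_n\in K_0$ and $\xi_n\in W$. Set $F_n=e(\xi_n)\circ f_n\circ e(\xi_n)^{-1}$. Then $(J'_n,F_n)$ belongs to $\mathcal T_V$. The map $e(\xi_n)$ sends $N_{J_0}$ onto $N_{J'_n}$, and by b) it is homotopic in $O$ to the inclusion. So $\nu(J'_n,F_n)=[\mu_{k_n}]$.

By \eqref{notin} and Lemma \ref{gauge} ii), this is not the class of an equivariant biholomorphism of $P$ for the structure $J_0$. By Lemma \ref{invariant}, the arrow $(J'_n,F_n)$ is not in $\mathcal A_\Z$. Since $\mathcal A_1\subset\mathcal A_\Z$ and $\mathcal T_V\subset\mathcal T_V^\Z$, this proves i).

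For $m\neq0$, the restriction of $f_n^m$ to $P$ is homotopic to $\mu_{mk_n}$. By Lemma \ref{gauge} ii), it is not homotopic to the identity. So $f_n^m\notin\Aut^0(X_{J_n})$, which proves ii).
\end{proof}

\section{Cartography of exceptional points}
\label{seccarto}

The following statement completes point ii) of the two Structure Theorems of \cite[\S13]{MGeo}.

\begin{theorem}[Structure Theorem for exceptional points]
The following assertions hold for the exceptional points of $\T$, and also for the $\Z$-exceptional points of $\TZ$.
\begin{enumerate}[\rm i)]
\item Every such point which is K\"ahler is ruled.
\item In each dimension $n\geq2$, some of them are projective. These are neither vanishing nor wandering.
\item They need not form a closed set, even among projective threefolds.
\item In dimension four, they can fill a whole connected component.
\end{enumerate}
In particular, parts {\rm I} and {\rm III} of \cite[Conjecture 6.2]{MGeo} are false, and part {\rm II} is true.
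\end{theorem}

\begin{proof}
Point i) is Theorem \ref{thmnonruled}. Point ii) follows from Theorem \ref{thmsurface}, since vanishing and wandering sequences do not occur at K\"ahler points \cite[\S9.1]{MGeo}. Point iii) is Theorem \ref{thmnotclosed}. Point iv) follows from Lemma \ref{exist} and Theorem \ref{thmcomponent}.
\end{proof}

\begin{remark}
This shows how far \cite[Theorem 10.1]{MGeo} can be strengthened. Its strict analytic substack is empty on any component of non-ruled K\"ahler manifolds, but it is not always empty. Neither the passage to the closure nor the K\"ahler hypothesis can be dropped. We do not have a criterion for deciding which ruled manifolds are exceptional.
\end{remark}

\end{document}
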